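\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{indentfirst}
\usepackage[margin=1.3in]{geometry}

\newcommand{\M}{{\mathcal{M}}}
\newcommand{\Fr}{{\rm Fr}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}

\title{The closed limit topology on the causal completion of a globally hyperbolic spacetime: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of a result of Costa e Silva, Flores and Herrera. It states that Hausdorff closed limits define a {\em metrizable} topology on the future causal completion of a globally hyperbolic spacetime with (possibly empty) timelike boundary, that this topology has the expected good properties, and that it recovers the future {\em conformal} boundary of any future-nesting extension. The intrinsic and the conformal statements both follow from one embedding theorem for causally convex open sets. Its proof uses only elementary causality, dominated convergence and the connectedness of timelike curves.
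\end{abstract}

\section{Introduction}

Geroch, Kronheimer and Penrose \cite{GKP} showed how to complete a spacetime $\M$ towards the future using its chronological relation alone. One represents each point $p$ by its past $I^-(p)$, and regards the remaining {\em indecomposable past sets} (IPs) as ideal points. The resulting set $\hat{\M}$ is canonical, but the choice of its topology is delicate. The widely used {\em chronological topology} \cite{FHS}, for instance, can fail to be Hausdorff even when $\M$ is globally hyperbolic.

Costa e Silva, Flores and Herrera \cite{CFH} showed that for globally hyperbolic spacetimes with timelike boundary one can use instead the {\em closed limit topology} (CLT), which goes back to Hausdorff \cite{Hausdorff}. Their main result has two parts. First, the CLT is metrizable, $\M$ is an open dense subspace of $\hat{\M}$, chronological futures and pasts are open, and chains converge \cite[Theorems 5.1, 5.2]{CFH}. Second, $\hat{\M}$ agrees, both chronologically and topologically, with the completion supplied by any future-nesting conformal extension \cite[Theorem 6.9]{CFH}. Their proof metrizes the space of all non-empty closed sets by means of the Arzel\`a-Ascoli theorem. It then computes upper and lower limits separately for each assertion, and uses the achronality of conformal boundaries. An alternative route, outlined in their appendix, rests on the theory of the chronological topology in \cite{FHS}.

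For spacetimes without boundary, several of these facts have other proofs. As recounted in \cite{Muller19}, Beem \cite{Beem} had already considered this topology and shown that it is metrizable and that the spacetime is open and dense. M\"uller \cite{Muller14} defined the distance between two IPs through the volume of their symmetric difference, and used it to compare the causal and conformal boundaries. In \cite{Muller19} he proved that such a distance induces the CLT. That proof is part of a general theory of chronological spaces, and it passes through Busemann's metric on closed sets \cite{Busemann} and the regularity of the measure.

The purpose of this note is to prove both parts of the result of \cite{CFH}, in full, by a shorter argument. We take the distance $d$ from \cite{Muller14}, with a different measure. The simplification comes from three observations.
\begin{enumerate}[label=(\arabic*)]
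\item For past sets, closed convergence is pointwise convergence of indicator functions off the frontier of the limit. Dominated convergence then identifies the CLT with the topology of $d$, and no metric on general closed sets is needed.
\item The inclusion $\M\to\hat{\M}$ and the comparison map of a conformal extension are the same map $p\mapsto I^-(p)\cap N$, for two choices of a causally convex open set $N$. Only one embedding theorem has to be proved.
\item Since $d$ is monotone on nested sets, this map is open as soon as it is continuous and one-to-one. No separate study of its inverse is needed.
\end{enumerate}
We use no result of \cite{Beem,CFH,Muller14,Muller19}, and we do not use strong causality, Cauchy hypersurfaces, limit curves or the chronological topology.

The paper is arranged as follows. Section \ref{prelim} fixes the background on causality and IPs. Section \ref{top1} metrizes the CLT. Section \ref{top2} contains the embedding theorem and the first part of the result (Theorem \ref{main}), and section \ref{conf} contains the second part (Theorem \ref{conformal}). Theorem numbers in \cite{CFH} refer to its arXiv version of November 2018.

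\section{Spacetimes with timelike boundary and their future $c$-completion}\label{prelim}

\subsection{Causality}

A {\em spacetime with timelike boundary} $(\M,g)$ is a connected, time-oriented, smooth Lorentzian manifold of dimension at least $2$, whose boundary is either empty or Lorentzian in the induced metric. All causal curves are future-directed, and $\ll$, $\leq$, $I^{\pm}$, $J^{\pm}$ have their usual meaning. We write $\overline{A}$ for the closure of a set $A$ and $\Fr A$ for its topological frontier.

Two standard facts will be used without comment (see \cite[Prop. 2.6]{AFS} for the case with boundary): the sets $I^{\pm}(p)$ are open, and each of $p\leq q\ll r$ and $p\ll q\leq r$ implies $p\ll r$. Every point is an interior point of some timelike curve; at a boundary point, take a curve in the boundary. Hence $p\in\overline{I^{\pm}(p)}$, and so $J^{\pm}(p)\subset\overline{I^{\pm}(p)}$.

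We call $(\M,g)$ {\em globally hyperbolic} if $\leq$ is antisymmetric and all the sets $J^+(p)\cap J^-(q)$ are compact.\footnote{The definition in \cite{CFH} asks for strong causality, which implies that $\leq$ is antisymmetric.} In that case
\begin{equation}\label{closed}
J^{\pm}(p)=\overline{I^{\pm}(p)}\qquad\text{for all }p\in\M.
\end{equation}
Indeed, if $q\in\overline{I^+(p)}$ and $q\ll y$, then $q$ lies in the closure of the compact set $J^+(p)\cap J^-(y)$, so $p\leq q$. The other sign is analogous.

\subsection{Indecomposable past sets}

A {\em past set} is a set $P\subset\M$ with $P=I^-(P)$. Past sets are open, and $I^-(A)$ is a past set for every $A$. Since $I^+(x)$ is open, every past set satisfies
\begin{equation}\label{past}
x\in P\iff I^+(x)\cap P\neq\emptyset\iff I^+(x)\cap\overline{P}\neq\emptyset .
\end{equation}
Thus $\overline{P}$ determines $P$, and $\Fr P=\overline{P}\setminus P$ is achronal.

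An {\em IP} is a non-empty past set which is not the union of two proper past subsets. A {\em chain} is a sequence $x_1\ll x_2\ll\cdots$, and it {\em generates} the past set $\bigcup_n I^-(x_n)$. We recall a classical lemma \cite{GKP,Harris}, together with its proof.

\begin{lemma}\label{chains}
A set $P$ is an IP if and only if it is generated by a chain. This chain can be chosen to start at any given point of $P$.
\end{lemma}

\begin{proof}
If a chain generates a union of two past sets, one of them contains infinitely many terms and so equals the union. Conversely, let $P$ be an IP and $x\in P$. Then
\[
P=I^-(P\cap I^+(x))\cup I^-(P\setminus I^+(x)).
\]
The second set omits $x$, so the first equals $P$. Hence the futures of any two points of $P$ meet in $P$. Take a dense sequence $(s_n)$ in $P$, any $x_1\in P$, and inductively $x_{n+1}\in P\cap I^+(x_n)\cap I^+(s_n)$. By (\ref{past}) each point of $P$ lies in some $I^-(s_n)$, so $(x_n)$ generates $P$.
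\end{proof}

\begin{definition}\label{completion}
The {\em future $c$-completion} of a globally hyperbolic $(\M,g)$ is the set $\hat{\M}$ of its IPs, with the relation
\[
P\ll Q\iff P\subset I^-(x)\ \text{ for some }x\in Q .
\]
(Such an $x$ is never in $P$, because $x\not\ll x$.) Futures and pasts for this relation are denoted by $\hat{I}^{\pm}$. We put $i(p):=I^-(p)$, and call $\hat{\partial}\M:=\hat{\M}\setminus i(\M)$ the {\em future $c$-boundary}.
\end{definition}

\section{CLT I: closed limits of past sets}\label{top1}

In this section $(\M,g)$ is any spacetime with timelike boundary.

\begin{definition}\label{CLT}
For subsets $A_n\subset\M$, let $\liminf A_n$ [resp. $\limsup A_n$] be the set of points whose neighborhoods all meet $A_n$ for all large $n$ [resp. for infinitely many $n$]. These sets are closed, and they do not change if each $A_n$ is replaced by its closure. When they coincide, they form the {\em Hausdorff closed limit} of $(A_n)$.

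Let $\tau_H$ be the topology on the power set of $\M$ whose closed sets are the families stable under Hausdorff closed limits. The {\em CLT} on past sets, and in particular on IPs, is the topology induced from $\tau_H$ by the one-to-one map $P\mapsto\overline{P}$.
\end{definition}

Choose timelike curves $\gamma_k:[0,1]\to\M$, $k\geq1$, whose initial points are dense. Define a Borel probability measure by
\[
\mu(A):=\sum_{k}2^{-k}\,\big|\gamma_k^{-1}(A)\big| ,
\]
where $|\cdot|$ is Lebesgue measure. It is positive on non-empty open sets. Also, $\mu(\Fr P)=0$ for every past set $P$, since each $\gamma_k$ meets the achronal set $\Fr P$ at most once. Following \cite{Muller14}, we measure the symmetric difference of past sets:
\[
d(P,Q):=\mu(P\triangle Q).
\]

\begin{proposition}\label{criterion}
For past sets $P_n$ and $P$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $d(P_n,P)\to0$.
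\item $\overline{P}$ is the Hausdorff closed limit of $(P_n)$.
\item Each $x\in P$ lies in $P_n$ for large $n$, and each $x\notin\overline{P}$ lies outside $P_n$ for large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)\Rightarrow(b)$. Let $V$ be an open set meeting $\overline{P}$. If $P_n$ misses $V$, then $d(P_n,P)\geq\mu(V\cap P)>0$, which happens for only finitely many $n$. So $\overline{P}\subset\liminf P_n$. Now let $x\notin\overline{P}$, and pick $w\ll x$ outside $\overline{P}$. If $P_n$ meets the neighborhood $I^+(w)$ of $x$, then $I^-(w)\subset P_n$ and $d(P_n,P)\geq\mu(I^-(w)\setminus\overline{P})>0$. This too happens for only finitely many $n$, so $\limsup P_n\subset\overline{P}$.

$(b)\Rightarrow(c)$. If $x\in P$, the open set $I^+(x)$ meets $P$. For large $n$ it therefore meets $P_n$, that is, $x\in P_n$. If $x\notin\overline{P}$, then $x\notin\limsup P_n$, so $x\notin P_n$ for large $n$.

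$(c)\Rightarrow(a)$. The indicator function of $P_n\triangle P$ tends to $0$ outside the null set $\Fr P$. Apply dominated convergence.
\end{proof}

\begin{corollary}\label{metric}
The function $d$ is a metric on past sets, and it induces the CLT.
\end{corollary}

\begin{proof}
Clearly $d$ is a pseudometric. If $d(P,Q)=0$, then $(a)\Rightarrow(b)$ for the constant sequence $Q$ gives $\overline{P}=\overline{Q}$, so $P=Q$.

Next, let $A$ be the closed limit of past sets $P_n$. If $x\in I^-(A)$, then $I^+(x)$ meets $P_n$ for large $n$, so $x\in P_n$ for large $n$ and $x\in A$. As $A$ is closed, it follows that $A=\overline{I^-(A)}$ (compare \cite{GV}). Thus the closures of past sets form a $\tau_H$-closed family. A subfamily is then relatively closed exactly when it is stable under closed limits. By Proposition \ref{criterion}, this means that it is closed for $d$.
\end{proof}

We shall use three properties of this metric. The first follows from $(a)\Rightarrow(c)$, and the other two hold because $\mu$ is a finite measure.
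\begin{itemize}
\item[(P1)] For each $x\in\M$, the set $\{Q: x\in Q\}$ is open.
\item[(P2)] An increasing sequence of past sets converges to its union.
\item[(P3)] If $P\subset R\subset Q$, then $d(P,R)\leq d(P,Q)$.
\end{itemize}

\begin{remark}
The CLT is also described in \cite{CFH} by locally uniform convergence of the distance functions $\rho(\cdot,P)$, where $P\neq\emptyset$ and $\rho$ is a metric on $\M$ with compact closed balls. We shall not need this description, but it is quickly recovered. Assume $(b)$. Then $\limsup\rho(x,P_n)\leq\rho(x,P)$, because $P\subset\liminf P_n$. Also $\liminf\rho(x,P_n)\geq\rho(x,P)$, because a compact ball missing $\overline{P}$ misses $P_n$ for large $n$. The functions are $1$-Lipschitz, so the convergence is locally uniform. Conversely, their pointwise convergence gives $(b)$ at once.
\end{remark}

\section{CLT II: the embedding theorem}\label{top2}

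From now on $(\M,g)$ is globally hyperbolic, with possibly empty timelike boundary. Let $N\subset\M$ be non-empty, open, connected and {\em causally convex}, meaning that $J^+(x)\cap J^-(y)\subset N$ for all $x,y\in N$. Then $N$ is itself globally hyperbolic, and its causal relations are the restrictions of those of $\M$. Let $\hat{N}$ be its future $c$-completion, with a metric $d$ obtained by applying section \ref{top1} to $N$. Define
\[
N^+:=\overline{N}\cap I^+(N),\qquad \Psi(p):=I^-(p)\cap N\quad(p\in N^+).
\]
The set $N^+$ contains $N$. It is locally compact, being the intersection of a closed and an open subset of $\M$.

\begin{theorem}\label{embedding}
The map $\Psi$ takes values in $\hat{N}$ and has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item It is one-to-one, and $p\ll q\iff\Psi(p)\ll\Psi(q)$.
\item It is continuous and open, and $\Psi(N)$ is dense in $\hat{N}$.
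\item Its image consists of those $Q\in\hat{N}$ with $Q\subset I^-(y)$ for some $y\in\M$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em Step 1: chronology.} Given $p\in N^+$, take a timelike curve from some $x\in N$ to $p$. For each point $z\neq p$ on it, $I^+(z)$ is a neighborhood of $p$ and so meets $N$. Causal convexity then gives $z\in N$ (this is the argument of \cite[Lemma 6.8]{CFH}). Hence there is a chain $(x_n)$ in $\Psi(p)$ with $x_n\to p$. If $w\ll p$, then $w\ll x_n$ for large $n$. So this chain generates $\Psi(p)$ in $N$, and $\Psi(p)\in\hat{N}$. Moreover, since $x_n\to p$ and $J^-(y)$ is closed,
\begin{equation}\label{order}
\Psi(p)\subset I^-(y)\iff p\leq y\qquad(p\in N^+,\ y\in\M).
\end{equation}
Thus $\Psi(p)=\Psi(q)$ implies $p\leq q\leq p$, so $p=q$. By (\ref{order}), $\Psi(p)\ll\Psi(q)$ means that $p\leq x\ll q$ for some $x\in N$. This implies $p\ll q$. Conversely, if $p\ll q$, we can take for $x$ a late term of the chain just constructed for $q$. This proves $(1)$.

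\smallskip

\noindent{\em Step 2: continuity.} Let $p_n\to p$ in $N^+$. We check condition $(c)$ of Proposition \ref{criterion} in $N$. If $x\in\Psi(p)$, then $p$ lies in the open set $I^+(x)$, so $x\in\Psi(p_n)$ for large $n$. If $x\in N\setminus\overline{\Psi(p)}$, then $x\notin\overline{I^-(p)}=J^-(p)$, because $N$ is open. So $p$ lies outside the closed set $J^+(x)$, and $x\notin\Psi(p_n)$ for large $n$.

\smallskip

\noindent{\em Step 3: the image.} If a chain $(x_n)$ generates $Q\in\hat{N}$, then $\Psi(x_n)\to Q$ by (P2). Hence $\Psi(N)$ is dense. Since $\Psi$ takes compact sets to closed sets, we also obtain:
\begin{itemize}
\item[$(\ast)$] if $Q$ is generated by a chain in a compact set $C\subset N^+$, then $Q\in\Psi(C)$.
\end{itemize}
For $x\in N$ and $y\in\M$, the set
\[
C(x,y):=\overline{N}\cap J^+(x)\cap J^-(y)
\]
is compact. It lies in $N^+$, because $x\in I^+(N)$. If $Q\subset I^-(y)$, a chain $(x_n)$ generating $Q$ lies in $C(x_1,y)$, so $Q$ is in the image by $(\ast)$. Conversely, $\Psi(p)\subset I^-(p)$. This proves $(3)$.

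\smallskip

\noindent{\em Step 4: openness.} Let $C$ be a compact neighborhood of $p$ in $N^+$. It suffices to show that $\Psi(C)$ is a neighborhood of $P:=\Psi(p)$. The frontier $\Fr C$, taken in $N^+$, is compact and omits $p$. As $\Psi$ is continuous and one-to-one, there is $\varepsilon>0$ such that
\[
d(P,\Psi(z))\geq2\varepsilon\qquad\text{for all }z\in\Fr C .
\]
A late term $x$ of the chain in Step 1 satisfies $x\in C\cap P$ and $d(P,\Psi(x))<\varepsilon$. By (P1), the set
\[
W:=\{Q\in\hat{N}: x\in Q,\ d(\Psi(x),Q)<\varepsilon\}
\]
is an open neighborhood of $P$. Given $Q\in W$, generate it by a chain starting at $x$, and join consecutive terms to form a timelike curve in $Q$. Each point $z$ of this curve satisfies $\Psi(x)\subset\Psi(z)\subset Q$. By the triangle inequality and (P3),
\[
d(P,\Psi(z))\leq d(P,\Psi(x))+d(\Psi(x),Q)<2\varepsilon .
\]
So the curve never meets $\Fr C$. Since it starts in $C$, it stays in $C$, and $(\ast)$ gives $Q\in\Psi(C)$. Hence $W\subset\Psi(C)$.
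\end{proof}

\begin{remark}
The idea of trapping a timelike curve behind a compact barrier also appears in the proof of \cite[Theorem 5.2]{CFH}. There the barrier is a piece of a light cone, and it is avoided by an argument with upper limits. Because of (P3) we can use the frontier of any compact neighborhood, even one that leaves $N$. This is why Step 4 covers conformal boundary points as well.
\end{remark}

The first part of the result of \cite{CFH} is the case $N=\M$.

\begin{theorem}\label{main}
Let $(\M,g)$ be globally hyperbolic with (possibly empty) timelike boundary, and give $\hat{\M}$ the CLT.
\begin{enumerate}[label=(\roman*)]
\item The map $P\mapsto\overline{P}$ is one-to-one and the CLT is metrizable. Moreover, $P_n\to P$ if and only if $\overline{P}$ is the Hausdorff closed limit of $(P_n)$.
\item The set $i(\M)$ is dense, so $\hat{\partial}\M$ has empty interior.
\item The map $i$ is one-to-one, continuous and open. Thus $i(\M)$ is open, the CLT induces the manifold topology on $\M$, and $\hat{\M}$ is second-countable.
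\item The sets $\hat{I}^{\pm}(P)$ are open for every $P\in\hat{\M}$.
\item Every chain $P_1\ll P_2\ll\cdots$ in $\hat{\M}$ converges.
\end{enumerate}
\end{theorem}

\begin{proof}
Item $(i)$ is (\ref{past}), Proposition \ref{criterion} and Corollary \ref{metric}. For $N=\M$ we have $N^+=\M$ and $\Psi=i$, so Theorem \ref{embedding} gives $(ii)$ and $(iii)$. Second countability follows because $\hat{\M}$ is metrizable and has the separable dense subset $i(\M)$.

\smallskip

$(iv)$ By definition, $\hat{I}^+(P)$ is the union of the sets $\{Q:x\in Q\}$ over all $x$ with $P\subset I^-(x)$. It is open by (P1). By Theorem \ref{embedding}$(3)$, each element of $\hat{I}^-(P)$ has the form $i(q)$. By (\ref{order}), $i(q)\ll P$ means that $q\leq x$ for some $x\in P$, that is, $q\in P$. So $\hat{I}^-(P)=\{i(q):q\in P\}$, which is open by $(iii)$.

\smallskip

$(v)$ Choose $x_n\in P_{n+1}$ with $P_n\subset I^-(x_n)$. Then $(x_n)$ is a chain, and $P_n\subset I^-(x_n)\subset P_{n+1}$. So the sets $P_n$ increase to the IP generated by $(x_n)$, and (P2) applies.
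\end{proof}

\section{Conformal extensions}\label{conf}

In this section the spacetimes have no boundary, and $I^{\pm}$, $\ll$ refer to the larger one.

\begin{definition}[\cite{CFH}, after \cite{Muller14}]
A {\em conformal extension} of a globally hyperbolic spacetime $(M,g)$ is a spacetime $(\tilde{M},\tilde{g})$ that contains $M$ as an open subset, with the same time orientation and with $\tilde{g}|_M=\Omega^2g$ for a smooth function $\Omega>0$ on $M$. Its {\em future conformal boundary} is $\partial^+M:=\Fr M\cap I^+(M)$. The extension is {\em future-nesting} if $\tilde{M}$ is globally hyperbolic, $M$ is causally convex in $\tilde{M}$, and $M\subset I^-(K)$ for some compact $K\subset\tilde{M}$.
\end{definition}

One clause of the result of \cite{CFH} is phrased in the language of Harris \cite{Harris}, which we recall. A {\em chronological set} has a transitive, irreflexive relation $\ll$. Each point must be related to some other point, and some countable set must contain a point between any $x\ll y$. A {\em future limit} of a chain is a point whose past is generated by the chain. Let $\mathfrak{X}$ be the category of chronological sets in which
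\begin{itemize}
\item each $I^-(x)$ is an IP and determines $x$, and
\item $I^-(x)\subset I^-(w)$ and $w\ll y$ imply $x\ll y$.
\end{itemize}
Its morphisms are the maps preserving $\ll$ and future limits of chains. An object is {\em future-complete} if each of its chains has a future limit. A {\em future completion} of $X$ is a one-to-one morphism from $X$ to a future-complete object, through which every morphism from $X$ to a future-complete object factors uniquely.

Harris proved that, for every $X$ in $\mathfrak{X}$, the map $x\mapsto I^-(x)$ into the IPs of $X$, related as in Definition \ref{completion}, is a future completion. As in \cite{CFH}, his theorem serves only to put the last sentence of item $(1)$ below in this language. It applies to any globally hyperbolic spacetime, by Step 1 and (\ref{order}) with $N=\M$.

\begin{theorem}\label{conformal}
Let $(\tilde{M},\tilde{g})$ be a future-nesting conformal extension of a globally hyperbolic spacetime $(M,g)$. For $p\in M\cup\partial^+M$, put $\Psi(p)=I^-(p)\cap M$.
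\begin{enumerate}[label=(\arabic*)]
\item $\Psi$ is a bijection onto $\hat{M}$, and $p\ll q\iff\Psi(p)\ll\Psi(q)$. Consequently, the inclusion of $M$ into $(M\cup\partial^+M,\ll)$ is a future completion.
\item $\Psi$ is a homeomorphism from the topology induced by $\tilde{M}$ to the CLT. It equals $i$ on $M$ and maps $\partial^+M$ onto $\hat{\partial}M$.
\item Every future-inextendible causal curve in $M$, and in particular every future-inextendible null geodesic, has a future endpoint on $\partial^+M$.
\end{enumerate}
\end{theorem}

\begin{proof}
The metrics $g$ and $\tilde{g}|_M$ have the same causal curves. So we may apply Theorem \ref{embedding} with $\M=\tilde{M}$ and $N=M$. Here $N^+=M\cup\partial^+M$ and $\Psi|_M=i$.

Cover $K$ by finitely many sets $I^-(y_1),\dots,I^-(y_m)$. These sets then cover $M$. Given $Q\in\hat{M}$, one of them contains infinitely many terms of a chain generating $Q$, and hence contains $Q$. So $\Psi$ is onto by Theorem \ref{embedding}$(3)$. Items $(1)$ and $(2)$ now follow from Theorem \ref{embedding}$(1)$ and $(2)$, since being a future completion is preserved by isomorphisms of $\ll$.

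For $(3)$, let $\gamma:[0,b)\to M$ be causal and future-inextendible, that is, without a future endpoint in $M$. It lies in the compact set $C=\bigcup_jC(\gamma(0),y_j)\subset N^+$. The past sets $\Psi(\gamma(t))$ increase with $t$, so by (P2) they converge as $t\to b$. The limit belongs to the compact set $\Psi(C)$, and so equals $\Psi(p)$ for some $p\in C$. By $(2)$, $\gamma(t)\to p$. Since $p\notin M$, we have $p\in\partial^+M$.
\end{proof}

\begin{remark}
The compact set $K$ was not needed in Theorem \ref{embedding}. Thus, whenever $\tilde{M}$ is globally hyperbolic and $M$ is causally convex in it, $\Psi$ identifies $\partial^+M$ with an {\em open} subset of $\hat{\partial}M$. This subset consists of the ideal points that lie in the past of some point of $\tilde{M}$.
\end{remark}

\end{document}
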